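\documentclass[12pt, leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quess}[thm]{Questions}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\rr}{\mathbb R}
\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ee}{\mathbb E}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Op}{\mathcal O_{\mathfrak p}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
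\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\covol}{covol}

\title[Kitaoka's conjecture and the lifting problem for multiples]{Kitaoka's conjecture and the lifting problem for multiples of an integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the totally real number fields over which a given quadratic lattice, or some ternary lattice, represents all totally positive multiples of a fixed integer. We show that this property is governed by the root discriminant, uniformly in the degree. As a consequence, the finiteness theorems known in fixed degree become false when the degree may vary: over infinitely many totally real fields, every totally positive multiple of $2^{154}$ is a sum of three integral squares.
\end{abstract}

\maketitle

\section{Introduction}
Every positive integer is a sum of four squares, and Maa\ss{} \cite{Maa41} found that over $\qq(\sqrt5)$ even three squares suffice. A classical theorem of Siegel shows that there are no further examples of this kind. We write $\OK^+$ for the set of totally positive integers of a number field $K$.

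\begin{thm*}[{Siegel, 1945 \cite{Sie45}}]
Let $K$ be a totally real number field.

If every element of $\OK^+$ is a sum of squares in $\OK$, then $K=\qq$ or $K=\qq(\sqrt5)$.
\end{thm*}

Two much-studied problems go back to these results. The \emph{lifting problem} asks over which larger fields a given positive definite quadratic lattice can be universal, i.e.~represent all of $\OK^+$. \emph{Kitaoka's conjecture} predicts that only finitely many totally real fields have a universal ternary form. In both problems it is natural to replace $\OK^+$ by $m\OK^+$ for a fixed positive integer $m$. Indeed, a sublattice of finite index in a universal lattice still represents such a set, and arguments about universal lattices often pass through this weaker property. This leads to the following question.

\begin{ques*}[Lifting problem and Kitaoka's conjecture for multiples]
Let $m$ be a positive integer.
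\begin{enumerate}[(A)]
\item Let $L$ be a positive definite quadratic lattice over a totally real number field $F$. Are there only finitely many totally real number fields $K\supseteq F$ such that $L\otimes\OK$ represents all elements of $m\OK^+$?
\item Are there only finitely many totally real number fields $K$ such that some positive definite ternary $\OK$-lattice represents all elements of $m\OK^+$?
\end{enumerate}
\end{ques*}

The known results point towards a positive answer. Kala and Yatsyna proved that (A) holds for fields $K$ of any fixed degree, which they call the weak lifting problem, and deduced (B) for $m=1$ in any fixed degree \cite[Theorems 2 and 3]{KY23}. For quadratic fields, (B) holds for every $m$, even for lattices of rank at most $7$ \cite{KKPYZ}. Multiples which are sums of squares have been studied over quadratic fields \cite{Ras23} and, for $m=2$, over fields of degree at most $5$ \cite{KY24}. Very recently, Kala, Kominers, Oller and Yatsyna \cite{KKOY} proved Kitaoka's conjecture for classical forms in all degrees. To our knowledge, it has remained open whether the restriction on the degree can be dropped for general $m$.

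We show that the answer to both (A) and (B) is negative, and that the correct conclusion in place of finiteness is a bound on the \emph{root discriminant} $\delta_K=\Delta_K^{1/[K:\qq]}$.

Section~\ref{sec:background} fixes the notation and states the results that we take from the literature. In Section~\ref{sec:bounds} we bound the root discriminant by counting algebraic integers in a box of a carefully chosen shape. All constants are independent of the degree of $K$, so that the fixed-degree results above on (A) and (B) follow from Hermite's theorem.

\begin{thm*}[see Theorems~\ref{T:fixed} and~\ref{T:ternary-lower}]
Let $K$ be a totally real number field and $m$ a positive integer.
\begin{enumerate}[(1)]
\item If $L$ is a positive definite lattice of rank $n$ over a subfield of $K$ and $L\otimes\OK$ represents all elements of $m\OK^+$, then $\delta_K\ll_L m^n$.
\item If some positive definite ternary $\OK$-lattice represents all elements of $m\OK^+$, then $\delta_K\ll m^{10}$.
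\end{enumerate}
\end{thm*}

In Section~\ref{sec:failures} we use quaternion orders and the Ramanujan bound to prove a converse. For local reasons, ternary lattices can only occur in even degree.

\begin{thm*}[see Theorem~\ref{T:ternary-upper}]
Let $K$ be a totally real number field of even degree. The least positive integer $m$ for which some positive definite ternary $\OK$-lattice represents all elements of $m\OK^+$ satisfies
\[
\delta_K^{1/10}\ll m\ll \delta_K^{17},
\]
with absolute implied constants.
\end{thm*}

There is a similar characterization for sums of eight squares in arbitrary degree, see Corollary~\ref{C:equivalence}. Applying our construction along a class field tower, we answer the Question. In fact, (A) fails for every lattice for which it does not hold for trivial local reasons.

\begin{thm*}[see Theorems~\ref{T:three-squares} and~\ref{T:every-lattice}]
There are infinitely many totally real number fields $K$ such that every element of $2^{154}\OK^+$ is a sum of three squares in $\OK$.

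More generally, let $L$ be a positive definite lattice over a totally real number field $F$. Then (A) has a negative answer for some $m$ if and only if $L$ has rank at least $3$.
\end{thm*}

We have not tried to optimize the exponents or the number $2^{154}$.

\section{Background}\label{sec:background}

Throughout, $K$ is a totally real number field of degree $d$, with real embeddings $\sigma_1,\dots,\sigma_d$, discriminant $\Delta=\Delta_K$, root discriminant $\delta=\delta_K$ and different $\mf d$. We write $\N$ for the absolute norm, $\Op$ for the completion of $\OK$ at a finite prime $\mf p$, and $\Cl(K)$, $\Cl^+(K)$ for the class group and the narrow class group. We shall use the standard inequality $\delta_{KK'}\le\delta_K\delta_{K'}$.

The letter $C$ stands for a positive absolute constant which may change from one occurrence to the next. Constants implied by $\ll$ are absolute as well, unless a subscript says otherwise. In particular, they never depend on $d$.

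An \emph{$\OK$-lattice} is a nonzero finitely generated torsion-free $\OK$-module $L$ with a quadratic map $Q\colon L\to\OK$ such that $Q(v)\in\OK^+$ for all $v\neq0$. Thus all our $\OK$-lattices are positive definite, but they need not be free or classical. The bilinear form $b(v,v')=Q(v+v')-Q(v)-Q(v')$ takes values in $\OK$. We say that $L$ \emph{represents $m\OK^+$} if $m\OK^+\subseteq Q(L)$.

The local obstructions are the same as for universal lattices, cf.~\cite[Lemma 3]{EK97}.

\begin{prop}\label{P:local}
If an $\OK$-lattice $L$ represents $m\OK^+$ for some positive integer $m$, then its rank is at least $3$. If the rank equals $3$, then $d$ is even.
\end{prop}
\begin{proof}
The space $KL$ represents all totally positive elements of $K$. By weak approximation, $K_{\mf p}L$ then represents all of $K_{\mf p}^\times$ for every finite prime $\mf p$. In dimension at most $3$, this forces $K_{\mf p}L$ to be isotropic. This is impossible in dimension $1$. In dimension $2$, the totally negative element $-\det(KL)$ would be a square at all finite primes, and hence in $K$. In dimension $3$, the even Clifford algebra of $KL$ ramifies precisely at the $d$ real places, so $d$ is even.
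\end{proof}

Our infinite families come from the theorem of Golod and Shafarevich. Feeding class field towers into estimates that are exponential in the degree is an old idea, used for instance for sphere packings in \cite{LT87}.

\begin{prop}\label{P:tower}
Let $f_0=7\cdot9\cdot13\cdot19\cdot31\cdot37\cdot43=767484081$. There are totally real fields $H_0\subsetneq H_1\subsetneq\cdots$, each of which is Galois over $\qq$, has degree a power of $3$, and has root discriminant $f_0^{2/3}$.
\end{prop}
\begin{proof}
Let $H_0$ be a cyclic cubic field of conductor $f_0$; its discriminant is $f_0^2$. The compositum of the cyclic cubic fields of conductors $7,9,13,19,31,37,43$ is unramified over $H_0$, with Galois group $(\zz/3\zz)^6$. So the $3$-rank of $\Cl(H_0)$ is at least $6$. A totally real cubic field has an infinite $3$-class field tower as soon as this rank is at least $2+2\sqrt3$ \cite{Roq67}. Let $H_{j+1}$ be the Hilbert $3$-class field of $H_j$.
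\end{proof}

For a Euclidean lattice $\Lambda\subset\rr^n$ (always of full rank) and $z\in\rr^n$, put
\[
f_\Lambda(z)=\sum_{x\in\Lambda}e^{-\pi|x+z|^2}\Big/\sum_{x\in\Lambda}e^{-\pi|x|^2}.
\]
Poisson summation shows that $0<f_\Lambda(z)\le1$. We shall need the following monotonicity property.

\begin{thm}[{Regev and Stephens-Davidowitz, \cite[Section 4]{RS17}}]\label{T:RS}
If $\Lambda'$ is a sublattice of $\Lambda$, then $f_{\Lambda'}(z)\le f_\Lambda(z)$ for all $z\in\rr^n$.
\end{thm}

\smallskip

We now turn to quaternion algebras, for which our reference is \cite{Voi21}. Suppose that $d$ is even, and let $B$ be the quaternion algebra over $K$ which ramifies precisely at the real places. Let $\gamma\in\OK^+$ be coprime to $2$, and let $R\subset B$ be an Eichler order of level $\gamma$. For every finite prime $\mf p$ we can then fix an identification $B_{\mf p}=M_2(K_{\mf p})$ under which
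\begin{equation}\label{E:Eichler}
R_{\mf p}=\begin{pmatrix}\Op&\Op\\ \gamma\Op&\Op\end{pmatrix}.
\end{equation}
Since $\N\mf p\ge3$ for all $\mf p\mid\gamma$, we have
\begin{equation}\label{E:psi}
\psi(\gamma):=\N(\gamma)\prod_{\mf p\mid\gamma}\Bigl(1+\frac1{\N\mf p}\Bigr)\le\N(\gamma)^{4/3}.
\end{equation}

A hat denotes the tensor product with $\widehat\zz$. The class set $X=B^\times\backslash\widehat B^\times/\widehat R^\times$ is finite. The reduced norm induces a surjective homomorphism $\nu\colon\widehat B^\times\to\Cl^+(K)$, which factors through $X$. For $g\in X$ let $w(g)$ be the index of $\OK^\times$ in $(B\cap g\widehat Rg^{-1})^\times$, and equip the complex functions on $X$ with the Hermitian norm $\|u\|^2=\sum_{g\in X}|u(g)|^2/w(g)$. For $k\ge0$ define the Hecke operator
\[
(T_ku)(g)=\sum_{z\in\mc M_k/\widehat R^\times}u(gz),\qquad\text{where }\mc M_k=\{z\in\widehat R\mid\nrd z\in2^k\widehat{\mc O}_K^\times\}.
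\]
The number of terms in this sum is $D_k=\sum_{\mf a\mid 2^k}\N\mf a\ge2^{kd}$.

\begin{thm}[Mass formula and Ramanujan bound, \cite{Voi21,JL70,Bla06}]\label{T:spectral}
In the above setting, the following hold.
\begin{enumerate}[(1)]
\item The sum of $1/w(g)$ over all $g\in X$ with $\nu(g)=1$ equals
\[
\mu=\frac{\#\Cl(K)}{\#\Cl^+(K)}\cdot\frac{2\zeta_K(2)}{(2\pi)^{2d}}\,\Delta^{3/2}\,\psi(\gamma).
\]
\item If $u$ is orthogonal to all functions that factor through $\nu$, then
\[
\|T_ku\|\le(k+1)^d\,2^{kd/2}\,\|u\|.
\]
\end{enumerate}
\end{thm}

Let us indicate how this formulation follows from the usual ones. The weights $1/w(g)$ come from the invariant measure on the adelic quotient, so all fibres of $\nu$ have the same mass. Part (1) is therefore Eichler's mass formula \cite[Chapter 26]{Voi21} divided by $\#\Cl^+(K)$. The functions in (2) form the orthogonal sum of the spaces of $\widehat R^\times$-fixed vectors in the infinite-dimensional automorphic representations of $B^\times$ that are trivial at infinity. By \cite{JL70}, these correspond to Hilbert cusp forms of parallel weight $2$ and level dividing $\gamma$, which satisfy the Ramanujan conjecture at every finite prime \cite{Bla06}. Hence $T_k$ acts on each summand by a scalar of absolute value at most $\prod_{\mf p\mid2}(ke_{\mf p}+1)\cdot2^{kd/2}$, where $e_{\mf p}$ is the ramification index. Finally, $ke_{\mf p}+1\le(k+1)^{e_{\mf p}}$ and $\sum_{\mf p\mid 2} e_{\mf p}\le d$.

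\section{Bounds on the root discriminant}\label{sec:bounds}

We shall compare the number of totally positive integers in a box with the number of vectors available to represent their multiples. We can afford to lose factors $C^d$, but nothing larger. For this reason we count with the smooth size function of van der Geer and Schoof \cite{GS00}.

For a lattice $\Lambda\subset\rr^d$ and $t\in\rr^d$, let
\[
h_\Lambda(t)=\log\sum_{x\in\Lambda}\exp\Bigl(-\pi\sum_{i=1}^de^{-2t_i}x_i^2\Bigr)\ge0,
\]
and let $X_t$ be a random point of $\Lambda$, taken with probability proportional to the corresponding summand. Put $\deg t=\sum_it_i$, $\one=(1,\dots,1)$ and $\ell=\log\sqrt2$, and let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis. Clearly
\begin{equation}\label{E:count}
\#\{x\in\Lambda\mid |x_i|\le e^{t_i}\text{ for all }i\}\le\exp(\pi d+h_\Lambda(t)).
\end{equation}
If $\Lambda^*$ is the dual lattice, then Poisson summation gives
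\begin{equation}\label{E:RR}
h_\Lambda(t)=\deg t-\log\covol\Lambda+h_{\Lambda^*}(-t).
\end{equation}
Both $h_\Lambda$ and $h_{\Lambda^*}$ increase in each variable, and so
\begin{equation}\label{E:slope}
0<\partial_ih_\Lambda(t)=2\pi e^{-2t_i}\,\ee\langle X_t,\mathbf e_i\rangle^2\le1.
\end{equation}
Note that rescaling the coordinates of $\Lambda$ only translates the variable $t$.

Call $\Lambda$ \emph{admissible} if $\prod_i|x_i|\ge1$ for all nonzero $x\in\Lambda$. An admissible lattice has at most one point in each translate of $[0,1)^d$. Hence, for every even function $u\ge0$ on $\rr$ that decreases on $[0,\infty)$,
\begin{equation}\label{E:admissible}
\sum_{x\in\Lambda}\prod_{i=1}^du(x_i)\le\Bigl(2\sum_{n\ge0}u(n)\Bigr)^d.
\end{equation}
In particular, $h_\Lambda(0)\le Cd$ when $\Lambda$ is admissible.

\begin{lem}\label{L:doubling}
Let $\Lambda\subset\rr^d$ be a lattice and $\varphi_t(\xi)=\ee\cos(2\pi\langle X_t,\xi\rangle)$. For all $t,\xi\in\rr^d$ we have
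\[
0<\varphi_{t+\ell\one}(\xi)\le\varphi_t(\xi)^2.
\]
Moreover, the sequence $h_\Lambda(t+a\ell\one)$, $a\in\zz$, is convex.
\end{lem}
\begin{proof}
For the inequality we may assume that $t=0$. With $M=\Lambda^*$, Poisson summation gives $\varphi_0(\xi)=f_M(\xi)$ and $\varphi_{\ell\one}(\xi)=f_{\sqrt2M}(\sqrt2\xi)$. Consider the sublattice $M'=\{(x+y,x-y)\mid x,y\in M\}$ of $M\oplus M$. As $|x+y+\xi|^2+|x-y+\xi|^2=2|x+\xi|^2+2|y|^2$, Theorem~\ref{T:RS} yields
\[
f_{\sqrt2M}(\sqrt2\xi)=f_{M'}(\xi,\xi)\le f_{M\oplus M}(\xi,\xi)=f_M(\xi)^2.
\]

Comparing the terms of second order at $\xi=0$ and using \eqref{E:slope}, we obtain $\partial_ih_\Lambda(t+\ell\one)\ge\partial_ih_\Lambda(t)$ for all $i$ and $t$. Summing over $i$ and integrating in the direction $\one$ proves the convexity.
\end{proof}

The next estimate applies to boxes of any shape. It is a version of the arithmetic Clifford theorem (cf.~\cite{Gro01}) with the dependence on $d$ that we need.

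\begin{prop}\label{P:Clifford}
Let $\mf a$ be a fractional ideal of $K$, let $\lambda\ge1$, and let $r_1,\dots,r_d>0$ satisfy $\prod_ir_i\le\lambda^d\N(\mf a)\sqrt\Delta$. Then
\[
\#\{x\in\mf a\mid|\sigma_i(x)|\le r_i\text{ for all }i\}\le(C\lambda\delta^{1/4})^d.
\]
\end{prop}
\begin{proof}
After enlarging the box, we may assume that $\prod_ir_i=\lambda^d\N(\mf a)\sqrt\Delta$. Let $\Lambda$ be the image of $\mf a$ under $x\mapsto(\lambda\sqrt\delta\,\sigma_i(x)/r_i)_i$. The product of the scaling factors is $1/\N(\mf a)$, so $\Lambda$ is admissible and has covolume $\sqrt\Delta$. Its dual is the image of $\mf a^{-1}\mf d^{-1}$ under the inverse scaling, and so $\delta\Lambda^*$ is admissible too.

Let $G(s)=h_\Lambda(s\one)-ds/2$. Then $G(0)\le Cd$, and \eqref{E:RR} gives $G(\log\delta)=h_{\delta\Lambda^*}(0)\le Cd$. By \eqref{E:slope} we have $|G'|\le d/2$, and $G$ is convex on $\ell\zz$ by Lemma~\ref{L:doubling}. Therefore $G\le Cd$ on the whole interval $[0,\log\delta]$. Evaluating at the midpoint and using \eqref{E:slope} once more, we find
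\[
h_\Lambda\bigl(\log(\lambda\sqrt\delta)\one\bigr)\le d\log\lambda+\tfrac d4\log\delta+Cd.
\]
Now apply \eqref{E:count}.
\end{proof}

We next show that, for a suitable shape of the box, the factor $\delta^{1/4}$ can be removed. A bound with an additional power of $\log d$ in each coordinate could be obtained from the stable lattices of Shapira and Weiss \cite{SW16} and the reverse Minkowski theorem \cite{RS24}. To avoid this loss, we choose the shape by minimizing a function.

\begin{lem}\label{L:minimum}
Let $\Lambda\subset\rr^d$ be a lattice, and suppose that the function $h_\Lambda-\frac12\deg$ attains its minimum over $\rr^d$ at $t$. Then $h_\Lambda(t)\le Cd$.
\end{lem}
\begin{proof}
Fix an index $i$ and an integer $a\ge0$, and put $n=2^a$ and $p=\partial_ih_\Lambda(t-a\ell\one)\in(0,1]$. We claim that
\begin{equation}\label{E:claim}
p\ll n^{-1/5}.
\end{equation}
To prove this, rescale the coordinates so that $t=a\ell\one$. Let $Y$ and $Z$ be the $i$th coordinates of $X_0$ and $X_t$, respectively. Then $\ee Y^2=p/(2\pi)$. Completing the square as in \cite{Ban93} gives
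\[
\ee\cosh Y=\ee e^Y=e^{1/(4\pi)}f_\Lambda\bigl(\mathbf e_i/(2\pi)\bigr)\le e^{1/(4\pi)},
\]
so that $\ee Y^4\le24(e^{1/(4\pi)}-1)<2$. For real $\xi$ with $\xi^2\le p/100$, it follows that
\[
\ee\cos(2\pi\xi Y)\le1-\pi p\xi^2+130\xi^4\le e^{-p\xi^2}.
\]
Applying Lemma~\ref{L:doubling} $a$ times, we get $\ee\cos(2\pi\xi Z)\le e^{-np\xi^2}$ in the same range. Outside this range we use the trivial bound $1$. For every $\kappa\ge1$ we thus have
\begin{equation}\label{E:smallball}
\ee e^{-\pi Z^2/\kappa^2}=\kappa\int_\rr\ee\cos(2\pi\xi Z)\,e^{-\pi\kappa^2\xi^2}\,d\xi\le\kappa\sqrt{\frac\pi{np}}+e^{-\pi\kappa^2p/100}.
\end{equation}

On the other hand, define $s>0$ by $e^{2s}=1+n/\kappa^2$. Since $e^{2t_i}=n$, the minimality of $t$ gives
\[
\ee e^{-\pi Z^2/\kappa^2}=\exp\bigl(h_\Lambda(t-s\mathbf e_i)-h_\Lambda(t)\bigr)\ge e^{-s/2}\ge(2n)^{-1/4}.
\]
Choosing $\kappa^2=100\log(4n)/(\pi p)$ and comparing with \eqref{E:smallball}, we obtain
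\[
(2n)^{-1/4}\le\frac{10}p\sqrt{\frac{\log(4n)}n}+\frac1{4n}.
\]
The last term is at most half of the left-hand side. Hence $p\ll n^{-1/4}\sqrt{\log(4n)}$, which proves \eqref{E:claim}.

For any $t'\in\rr^d$, Jensen's inequality and \eqref{E:slope} show that
\[
h_\Lambda(t')-h_\Lambda(t'-\ell\one)=-\log\ee\exp\Bigl(-\pi\sum_ie^{-2t_i'}\langle X_{t'},\mathbf e_i\rangle^2\Bigr)\le\frac12\sum_i\partial_ih_\Lambda(t').
\]
For $t'=t-a\ell\one$, the right-hand side is at most $Cd\,2^{-a/5}$ by \eqref{E:claim}. As $h_\Lambda(t-a\ell\one)\to0$ for $a\to\infty$, summing over $a\ge0$ finishes the proof.
\end{proof}

\begin{prop}\label{P:box}
There are $r_1,\dots,r_d>0$ with $\prod_ir_i=\sqrt\Delta$ such that, for all $\lambda\ge1$,
\[
\#\{x\in\OK\mid|\sigma_i(x)|\le\lambda r_i\text{ for all }i\}\le(C\lambda)^d.
\]
\end{prop}
\begin{proof}
Let $\Lambda$ be the image of $\OK$ in $\rr^d$, and put $\Phi=h_\Lambda-\frac12\deg$. This function is periodic under the logarithmic unit lattice, which is cocompact in the hyperplane $\deg t=0$. By \eqref{E:RR} we also have
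\[
\Phi(t)=h_{\Lambda^*}(-t)-\tfrac12\deg(-t)-\log\sqrt\Delta.
\]
The two expressions show that $\Phi(t)\to\infty$ as $|\deg t|\to\infty$. So $\Phi$ attains its minimum at some $t$, and then $h_{\Lambda^*}-\frac12\deg$ attains its minimum at $-t$.

By Lemma~\ref{L:minimum}, both $h_\Lambda(t)$ and $h_{\Lambda^*}(-t)$ lie in $[0,Cd]$. Hence $|\deg t-\log\sqrt\Delta|\le Cd$ by \eqref{E:RR}. Put $r_i=e^{t_i+c}$, where $c$ is chosen so that $\prod_ir_i=\sqrt\Delta$. Then $|c|\le C$, and the claim follows from \eqref{E:count} and \eqref{E:slope}.
\end{proof}

The last ingredient is a lower bound for the number of totally positive integers in a box.

\begin{lem}\label{L:positive}
There is an absolute constant $C_0\ge8$ with the following property. If $r_1,\dots,r_d>0$ and $\prod_ir_i=\sqrt\Delta$, then at least $\sqrt\Delta$ elements $\alpha\in\OK$ satisfy $0<\sigma_i(\alpha)<C_0r_i^2$ for all $i$.
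\end{lem}
\begin{proof}
Let $\chi$ be the fourfold convolution of the uniform probability density on $[0,\frac14]$. Then $0\le\chi\le4$, the function $\chi$ vanishes outside $(0,1)$, and its Fourier transform satisfies $\widehat\chi(0)=1$ and $|\widehat\chi(y)|\le C(1+|y|)^{-4}$. By Poisson summation,
\[
\sum_{\alpha\in\OK}\prod_i\chi\Bigl(\frac{\sigma_i(\alpha)}{C_0r_i^2}\Bigr)=C_0^d\sqrt\Delta\sum_{y\in M}\prod_i\widehat\chi(y_i),
\]
where $M=\{(C_0r_i^2\sigma_i(\xi))_i\mid\xi\in\mf d^{-1}\}$. Every nonzero $y\in M$ has $\prod_i|y_i|\ge C_0^d$; in particular, $M$ is admissible. By \eqref{E:admissible},
\[
\sum_{y\in M\setminus\{0\}}\prod_i|\widehat\chi(y_i)|\le C^dC_0^{-2d}\sum_{y\in M}\prod_i(1+|y_i|)^{-2}\le(C/C_0^2)^d,
\]
which is at most $\frac12$ if $C_0$ is large enough. The number of $\alpha$ in question is then at least $\frac12(C_0/4)^d\sqrt\Delta\ge\sqrt\Delta$.
\end{proof}

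For the rest of this section, fix $r_1,\dots,r_d$ as in Proposition~\ref{P:box}. By Lemma~\ref{L:positive}, an $\OK$-lattice that represents $m\OK^+$ contains at least $\delta^{d/2}$ vectors $v$ with
\begin{equation}\label{E:short}
\sigma_i(Q(v))\le C_0mr_i^2\quad\text{for all }i.
\end{equation}

\begin{thm}\label{T:fixed}
Let $F$ be a totally real number field, $L$ an $\mc O_F$-lattice of rank $n$, and $m$ a positive integer. If $K\supseteq F$ and $L\otimes\OK$ represents $m\OK^+$, then $\delta_K\ll_Lm^n$.
\end{thm}
\begin{proof}
Choose a basis $v_1,\dots,v_n$ of $FL$ whose $\mc O_F$-span contains $L$. Then every $v\in L\otimes\OK$ has the form $\sum_jx_jv_j$ with $x_j\in\OK$. As in \cite[Lemma 4]{KY23}, the least eigenvalues of the conjugates of the Gram matrix provide $c_L\ge1$, independent of $K$, such that $\sigma_i(x_j)^2\le c_L\,\sigma_i(Q(v))$ for all $i$ and $j$.

If $v$ satisfies \eqref{E:short}, then Proposition~\ref{P:box} leaves at most $(C\sqrt{c_Lm})^d$ possibilities for each $x_j$. Thus $\delta^{d/2}\le(C\sqrt{c_Lm})^{nd}$, as required.
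\end{proof}

\begin{thm}\label{T:ternary-lower}
Let $m$ be a positive integer. If a ternary $\OK$-lattice represents $m\OK^+$, then $\delta_K\ll m^{10}$.
\end{thm}
\begin{proof}
Let $L$ be such a lattice. We first find two independent short vectors in $L$. Let $j\ge2$ be the largest integer with $2\cos(2\pi/2^j)\in K$, and put
\[
\tau=2+2\cos(2\pi/2^j)=\bigl(2\cos(2\pi/2^{j+1})\bigr)^2.
\]
Then $\tau\in\OK$ is not a square in $K$, and all its conjugates lie in $(0,4)$. Choose $v_1,v_2\in L$ with $Q(v_1)=m$ and $Q(v_2)=m\tau$. These vectors are linearly independent, so their orthogonal complement in $L$ has the form $\mf av_3$ for a fractional ideal $\mf a$ and some $v_3\in KL$. From $Q(\mf av_3)\subseteq\OK$ we get $\mf a^2Q(v_3)\subseteq\OK$, and therefore
\begin{equation}\label{E:line}
\N(Q(v_3))^{-1/2}\le\N(\mf a).
\end{equation}

Now let $v\in L$ satisfy \eqref{E:short}. The Cauchy--Schwarz inequality bounds both $|\sigma_i(b(v,v_1))|$ and $|\sigma_i(b(v,v_2))|$ by $4\sqrt{C_0}\,mr_i$. By Proposition~\ref{P:box}, the pair $(b(v,v_1),b(v,v_2))$ takes at most $(Cm)^{2d}$ values.

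If two such vectors $v,v'$ give the same pair, then $v-v'=xv_3$ with $x\in\mf a$. The triangle inequality yields
\[
|\sigma_i(x)|\le2\sqrt{C_0m}\;r_i\,\sigma_i(Q(v_3))^{-1/2}\quad\text{for all }i.
\]
In view of \eqref{E:line}, Proposition~\ref{P:Clifford} applies with $\lambda=2\sqrt{C_0m}$ and leaves at most $(C\sqrt m\,\delta^{1/4})^d$ possibilities for $x$. Altogether
\[
\delta^{d/2}\le(Cm)^{2d}(C\sqrt m\,\delta^{1/4})^d,
\]
that is, $\delta^{1/4}\ll m^{5/2}$.
\end{proof}

\begin{rem}\label{R:eight}
When the lattice may depend on $K$, some restriction on its rank is necessary: Kim \cite{Kim00} constructed universal forms of rank $8$ over infinitely many real quadratic fields.
\end{rem}

\section{Failures of finiteness}\label{sec:failures}

We first construct ternary lattices representing all multiples of a power of $2$. The principle that multiplying by a high power of a prime allows one to move within a spinor genus is classical \cite{HKK78}. In its recent explicit form \cite{KMVY}, the exponent is bounded by a class number, which is too large for our purpose. We bound it by a spectral gap instead, as is done for the diameter of Ramanujan graphs \cite{LPS88,Piz90}.

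Until further notice, $d$ is even and $B$, $\gamma$, $R$ are as in Section~\ref{sec:background}. Let $k$ be a positive integer such that
\begin{equation}\label{E:k}
2^{k/2}\ge(k+1)\,\delta^{3/2}\,\psi(\gamma)^{1/d}.
\end{equation}

\begin{prop}\label{P:Hecke}
For every $g\in\widehat B^\times$ with $\nu(g)=1$, there is $z\in\mc M_k$ such that $gz\in B^\times\widehat R^\times$.
\end{prop}
\begin{proof}
We begin by bounding the weights. Each value of $w$ is the order of a finite subgroup of $B^\times/K^\times\subset\mathrm{SO}(3)$. Such a group has order at most $60$, or else has a cyclic subgroup of index at most $2$. If $x\in B^\times$ has order $n$ modulo $K^\times$, then $\trd(x)^2/\nrd(x)\in K$ is conjugate to $2+2\cos(2\pi/n)$. So Euler's function satisfies $\sqrt{n/2}\le\phi(n)\le2d$, and $n\le8d^2$. As $d\ge2$, we conclude that $w\le16d^2$ on $X$. Moreover, $\zeta_K(2)\le\zeta(2)^d$, so Theorem~\ref{T:spectral}(1) and \eqref{E:k} give
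\begin{equation}\label{E:gap}
\mu\sqrt{w(g)w(1)}\le\frac{32d^2}{24^d}\,\Delta^{3/2}\psi(\gamma)<\Delta^{3/2}\psi(\gamma)\le\frac{2^{kd/2}}{(k+1)^d}.
\end{equation}

Let $u$ be the indicator function of the class of $1$ in $X$. Its orthogonal projection $u_0$ to the functions factoring through $\nu$ equals $1/(\mu w(1))$ on the fibre $\nu=1$, and $0$ elsewhere. Since $\nu$ is trivial on $\mc M_k$, we have $T_ku_0=D_ku_0$. Further, $\|u-u_0\|\le\|u\|=w(1)^{-1/2}$. Theorem~\ref{T:spectral}(2) now yields
\[
(T_ku)(g)\ge\frac{2^{kd}}{\mu w(1)}-(k+1)^d\,2^{kd/2}\sqrt{\frac{w(g)}{w(1)}}.
\]
The right-hand side is positive by \eqref{E:gap}, so $u(gz)\neq0$ for some $z\in\mc M_k$.
\end{proof}

Let us define our lattice. In the coordinates of \eqref{E:Eichler}, put
\[
\omega_{\mf p}=\begin{pmatrix}0&1\\ \gamma&0\end{pmatrix},\qquad J_{\mf p}=\omega_{\mf p}R_{\mf p}=R_{\mf p}\omega_{\mf p}=\begin{pmatrix}\gamma\Op&\Op\\ \gamma\Op&\gamma\Op\end{pmatrix}.
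\]
We have $J_{\mf p}=R_{\mf p}$ for $\mf p\nmid\gamma$, so the $J_{\mf p}$ are the completions of a two-sided ideal $J$ of $R$. Set
\[
L_R=\{x\in J\mid\trd x=0\},\qquad Q(x)=\nrd(x)/\gamma.
\]
The completion of $L_R$ at $\mf p$ consists of the matrices $\left(\begin{smallmatrix}\gamma x_1&x_2\\ \gamma x_3&-\gamma x_1\end{smallmatrix}\right)$ with $x_1,x_2,x_3\in\Op$, on which $Q=-\gamma x_1^2-x_2x_3$. Hence $Q$ is integer-valued, and $L_R$ is a ternary $\OK$-lattice. Its completion at $\mf p$ is stable under conjugation by $\omega_{\mf p}$.

Call $\alpha\in\OK^+$ \emph{exceptional} if $K(\sqrt{-\gamma\alpha})/K$ is unramified at all finite primes, and every prime that divides $\gamma$ to an odd power splits in it. This is the condition familiar from the theory of spinor exceptions \cite{SP80} and of selective orders \cite{CF99}.

\begin{prop}\label{P:represent}
If $\alpha\in\OK^+$ is not exceptional, then $L_R$ represents $4^k\alpha$.
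\end{prop}
\begin{proof}
The field $E=K(\sqrt{-\gamma\alpha})$ is totally imaginary, so it embeds in $B$. Write $E=K(x)$ with $x\in B$ and $x^2=-\gamma\alpha$. Then $\trd x=0$ and $Q(x)=\alpha$. Consider the set
\[
S=\{g\in\widehat B^\times\mid g^{-1}xg\in\widehat L_R\}.
\]
For almost all $\mf p$, the element $x$ lies in the completion of $L_R$. For every $\mf p$, it is conjugate in $B_{\mf p}$ to the companion matrix $\left(\begin{smallmatrix}0&1\\-\gamma\alpha&0\end{smallmatrix}\right)$, which lies in that completion. Thus $S$ is nonempty. It is stable under left multiplication by $\widehat E^\times$, and under right multiplication by $\omega_{\mf p}$ at any single prime $\mf p$.

We claim that $\nu(S)=\Cl^+(K)$. The group $\nu(\widehat E^\times)$ consists of the classes of norms of ideals of $E$. If $E/K$ ramifies at some finite prime, this group is all of $\Cl^+(K)$ by class field theory. Otherwise it has index $2$ and contains no class of an inert prime. In the latter case, as $\alpha$ is not exceptional, some inert prime $\mf p$ divides $\gamma$ to an odd power. Then $\nu(\omega_{\mf p})\notin\nu(\widehat E^\times)$, and the claim follows.

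So there is $g\in S$ with $\nu(g)=1$. By Proposition~\ref{P:Hecke}, we can write $gz=y\eta$ with $z\in\mc M_k$, $y\in B^\times$ and $\eta\in\widehat R^\times$. Note that $2^kz^{-1}=(2^k/\nrd z)\,\overline z$ lies in $\widehat R$. Therefore
\[
v=2^ky^{-1}xy=\eta\,(2^kz^{-1})\,(g^{-1}xg)\,z\,\eta^{-1}\in B\cap\widehat J=J.
\]
As $\trd v=0$, we have $v\in L_R$, and $Q(v)=4^k\alpha$.
\end{proof}

The level $\gamma$ serves only to get rid of exceptional elements. Let us say that $\gamma\in\OK^+$ is \emph{good} if it is coprime to $2$ and $\gamma=\beta_1\beta_2$ for coprime $\beta_1,\beta_2\in\OK$ with $\N(\beta_1)<0$.

\begin{lem}\label{L:good}
Let $K$ be a totally real number field of even degree.
\begin{enumerate}[(1)]
\item If $\gamma$ is good, then no element of $\OK^+$ is exceptional.
\item A good element stays good in every totally real extension of odd degree.
\item There is a good $\gamma\in\OK^+$ with $\N(\gamma)\le48^d\Delta^2$.
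\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $E=K(\sqrt{-\gamma\alpha})$ is unramified over $K$ at all finite primes. All real places ramify in $E$, so by Artin reciprocity the Artin symbol of the ideal $(\beta_1)$ is the sign of $\N(\beta_1)$, which is $-1$. Hence some inert prime divides $\beta_1$ to an odd power. It does not divide $\beta_2$, so it divides $\gamma$ to an odd power.

(2) The norm of $\beta_1$ is raised to an odd power.

(3) By Minkowski's theorem, there is a nonzero $x\in\OK$ with $|\sigma_1(x)|\le2^{d-1}\sqrt\Delta$ and $|\sigma_i(x)|\le\frac12$ for $i\ge2$. Since $|\N(x)|\ge1$, we have $|\sigma_1(x)|\ge2$. Put $\beta_1=2x^2-1$ and $\beta_2=2x^2-3$. These elements are coprime to $2$ and differ by $2$, so they are coprime. Both are positive at $\sigma_1$ and negative at the remaining $d-1$ embeddings. As $d-1$ is odd, $\gamma=\beta_1\beta_2$ is good. Finally, $\N(\gamma)\le(2\cdot4^{d-1}\Delta)^2\,3^{d-1}\le48^d\Delta^2$.
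\end{proof}

\begin{thm}\label{T:ternary-upper}
Let $K$ be a totally real number field of even degree. Then some ternary $\OK$-lattice represents $m\OK^+$ for a positive integer $m$, and the least such $m$ satisfies $\delta_K^{1/10}\ll m\ll\delta_K^{17}$.
\end{thm}
\begin{proof}
Take $\gamma$ as in Lemma~\ref{L:good}(3). By \eqref{E:psi}, we have $\delta^{3/2}\psi(\gamma)^{1/d}\ll\delta^{25/6}$. Hence the least $k$ satisfying \eqref{E:k} has $4^k\ll\delta^{50/3}(\log2\delta)^4\ll\delta^{17}$. By Proposition~\ref{P:represent} and Lemma~\ref{L:good}(1), the lattice $L_R$ represents $4^k\OK^+$. The lower bound is Theorem~\ref{T:ternary-lower}.
\end{proof}

\begin{rem}
Doubling the quadratic form makes any lattice classical, so Theorem~\ref{T:ternary-upper} also holds for classical lattices.
\end{rem}

To obtain sums of squares, suppose that $\sqrt5\in K$, and let $\varepsilon=\frac{1+\sqrt5}2$. The algebra of Hamilton quaternions over $\qq(\sqrt5)$ is unramified at all finite primes. It has a maximal order, the ring of icosians, whose elements have all four coordinates in $\frac12\zz[\varepsilon]$. Its completions are matrix rings, so its extension of scalars to $\OK$ is an order $R\subset B$ of level $\gamma=1$. For $v\in L_R$, the element $4Q(v)=\nrd(2v)$ is then a sum of three squares in $\OK$. Proposition~\ref{P:represent} therefore has the following consequence.

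\begin{cor}\label{C:icosian}
Assume that $\sqrt5\in K$ and $2^{k/2}\ge(k+1)\delta_K^{3/2}$. If $\alpha\in\OK^+$ and $K(\sqrt{-\alpha})/K$ ramifies at some finite prime, then $4^{k+1}\alpha$ is a sum of three squares in $\OK$. \qed
\end{cor}

We can now answer both parts of the Question by a single family of fields.

\begin{thm}\label{T:three-squares}
Let $K=H_j(\sqrt5)$, where $H_j$ is any of the infinitely many fields of Proposition~\ref{P:tower}. Then every element of $2^{154}\OK^+$ is a sum of three squares in $\OK$.
\end{thm}
\begin{proof}
The element $1=\varepsilon\cdot\varepsilon^{-1}$ is good in $\qq(\sqrt5)$, and $K/\qq(\sqrt5)$ has odd degree. By Lemma~\ref{L:good}, the extension $K(\sqrt{-\alpha})/K$ thus ramifies at a finite prime for every $\alpha\in\OK^+$. Further,
\[
77\,\delta_K^{3/2}\le77\cdot5^{3/4}f_0<2\cdot10^{11}<2^{38}.
\]
So Corollary~\ref{C:icosian} applies with $k=76$, and $4^{77}=2^{154}$.
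\end{proof}

\begin{thm}\label{T:every-lattice}
Let $F$ be a totally real number field and $L$ an $\mc O_F$-lattice. The following are equivalent.
\begin{enumerate}[(1)]
\item The rank of $L$ is at least $3$.
\item There is a positive integer $m$ such that $L\otimes\OK$ represents $m\OK^+$ for infinitely many totally real number fields $K\supseteq F$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{P:local}, (2) implies (1). For the converse, choose nonzero pairwise orthogonal vectors $v_1,v_2,v_3\in L$, and let
\[
F'=F\bigl(\sqrt5,\sqrt{Q(v_1)},\sqrt{Q(v_2)},\sqrt{Q(v_3)}\bigr).
\]
This is a totally real field of even degree. Fix a good element $\gamma\in\mc O_{F'}^+$, and an Eichler order $R'$ of level $\gamma$ in the Hamilton quaternions over $F'$. The pure quaternions with the form $\nrd$ have an orthonormal basis, so they admit an isometric embedding $\iota$ into $F'L$. Choose a positive integer $c$ such that
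\[
\iota(c\gamma^{-1}L_{R'})\subseteq L\otimes\mc O_{F'}.
\]

Now let $K=F'H_j$. Then $[K:F']$ is a power of $3$, so $\gamma$ is good in $K$. The order $R=R'\otimes\OK$ again has the local form \eqref{E:Eichler}, and $L_R=L_{R'}\otimes\OK$. We have $\delta_K\le\delta_{F'}f_0^{2/3}$, and $\N(\gamma)^{1/d}$ does not depend on $j$. In view of \eqref{E:psi}, one integer $k$ satisfies \eqref{E:k} for all $j$.

Given $\alpha\in\OK^+$, we apply Proposition~\ref{P:represent} to $\gamma\alpha$ and find $v\in L_R$ with $\nrd v=4^k\gamma^2\alpha$. Then $\iota(c\gamma^{-1}v)\in L\otimes\OK$ represents $4^kc^2\alpha$. So $m=4^kc^2$ works for all the fields $F'H_j$, and their degrees tend to infinity.
\end{proof}

Finally, we describe exactly which families of fields admit a common $m$. The parity of $d$ is now arbitrary.

\begin{prop}\label{P:eight}
For every totally real number field $K$, there is a positive integer $m\ll\delta_K^7$ such that every element of $m\OK^+$ is a sum of eight squares in $\OK$.
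\end{prop}
\begin{proof}
Let $K'=K(\sqrt5)$, so that $\delta_{K'}\le\sqrt5\,\delta_K$. If a rational prime $q$ has only even ramification indices in $K'$, then $q^{[K':\qq]/2}$ divides $\Delta_{K'}$. The product of all such primes is thus at most $\delta_{K'}^2$. By Chebyshev's estimate, there is a prime $q\ll\log(2\delta_K)$ with an odd ramification index in $K'$. Then $K'(\sqrt q)/K'$ ramifies at a finite prime. Let $k$ be the least positive integer with $2^{k/2}\ge(k+1)\delta_{K'}^{3/2}$, and put $m=100\cdot4^{k+1}q$. Then $m\ll\delta_K^6(\log2\delta_K)^5\ll\delta_K^7$.

Let $\alpha\in\OK^+$. By the choice of $q$, at least one of $K'(\sqrt{-\alpha})$ and $K'(\sqrt{-q\alpha})$ ramifies over $K'$ at a finite prime. By Corollary~\ref{C:icosian}, one of $4^{k+1}\alpha$ and $4^{k+1}q\alpha$ is a sum of three squares in $\mc O_{K'}$. Sums of four squares are closed under multiplication by positive integers, so in both cases
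\[
4^{k+1}q\alpha=x_1^2+x_2^2+x_3^2+x_4^2\quad\text{with }x_j\in\mc O_{K'}.
\]
If $K'=K$, we are done. Otherwise $10x_j=y_j+z_j\sqrt5$, where $y_j=\Tr_{K'/K}(5x_j)$ and $z_j=\Tr_{K'/K}(\sqrt5x_j)$ lie in $\OK$. Comparing the components in $K$ gives $m\alpha=\sum_jy_j^2+5\sum_jz_j^2$, and the second term is again a sum of four squares.
\end{proof}

\begin{cor}\label{C:equivalence}
For a set $\mc F$ of totally real number fields, the following are equivalent.
\begin{enumerate}[(1)]
\item The root discriminants of the fields in $\mc F$ are bounded.
\item There is a positive integer $m$ such that, for all $K\in\mc F$, every element of $m\OK^+$ is a sum of eight squares in $\OK$.
\item There are a positive integer $m$ and a $\zz$-lattice $L$ such that $L\otimes\OK$ represents $m\OK^+$ for all $K\in\mc F$.
\end{enumerate}
If all fields in $\mc F$ have even degree, then these are also equivalent to:
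\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item There is a positive integer $m$ such that, for all $K\in\mc F$, some ternary $\OK$-lattice represents $m\OK^+$.
\end{enumerate}
\end{cor}
\begin{proof}
If (1) holds, then Proposition~\ref{P:eight} and Theorem~\ref{T:ternary-upper} produce only finitely many values of $m$, and their product works in (2) and (4). Clearly (2) implies (3). Each of (3) and (4) implies (1), by Theorems~\ref{T:fixed} and~\ref{T:ternary-lower}.
\end{proof}

We end with some problems that our methods do not settle.

\begin{quess}\
\begin{enumerate}[(1)]
\item What is the least $m$ for which infinitely many totally real fields $K$ have a ternary lattice representing $m\OK^+$?
\item What are the best exponents in Theorem~\ref{T:ternary-upper}?
\item Is $\delta_K$ bounded in terms of $m$ whenever some $\OK$-lattice of rank at most $7$ represents $m\OK^+$? By Remark~\ref{R:eight}, this fails in rank $8$.
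\end{enumerate}
\end{quess}

\end{document}
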